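\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\su}{\mathsf{u}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rk}{rank}
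\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kr}{Kr}

\begin{document}
\title[Uniform integrability for Lie algebra word maps]{Uniform integrability of pushforward measures by Lie algebra word maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a Lie polynomial of degree $d$, and let $\g$ be a semisimple Lie algebra over a local field of characteristic $0$, such that $w:\g^{r}\to\g$ is dominant. We show that the pushforward by $w$ of any smooth compactly supported measure has a density in $L^{1+\epsilon}$ for all $\epsilon<c/d^{3}$, where $c>0$ is an absolute constant. This answers the Lie algebra part of a question of Glazer, Hendel and Sodin. The previously known exponent tends to $0$ with the rank of $\g$.

If the top degree part of $w$ is not an identity of $\fsl_{2}$, we obtain the bound $c/d$, which is of optimal order.

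As an application, a convolution of $O(d^{3})$ non-trivial word maps of degree at most $d$ on any simple Lie algebra is flat with fibers of rational singularities. This improves the bound $O(d^{4})$ of Glazer and Hendel. Under the above condition on $\fsl_{2}$, the optimal order $O(d)$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the integrability of the measures induced by word maps on semisimple Lie algebras, and in particular its dependence on the Lie algebra.

Let $F$ be a local field of characteristic $0$, and let $\phi:F^{n}\to F^{m}$ be a dominant polynomial map. The pushforward $\phi_{*}\mu$ of a smooth compactly supported measure $\mu$ is then absolutely continuous. Following Glazer, Hendel and Sodin \cite{GHS}, let $\epsilon_{\star}(\phi)$ be the supremum of all $\epsilon\geq0$ such that the density of $\phi_{*}\mu$ lies in $L^{1+\epsilon}$ for every such $\mu$. Write $\cJ_{\phi}$ for the ideal generated by the $m\times m$ minors of the differential of $\phi$. By \cite[Theorem 1.1]{GHS},
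\begin{equation}\label{eq:GHS}
\epsilon_{\star}(\phi)\geq\inf_{x\in F^{n}}\lct_{F}(\cJ_{\phi};x),
\end{equation}
with equality if $m=n$. Here $\lct_{F}$ is the $F$-log-canonical threshold.

A \emph{Lie algebra word} is a non-zero element $w$ of the free Lie algebra $\cL_{r}$ on $x_{1},\dots,x_{r}$. Its \emph{degree} $d$ is the largest degree of a non-zero homogeneous component, and we denote that component by $w_{\mathrm{top}}$. For each Lie algebra $\g$ there is a word map $w_{\g}:\g^{r}\to\g$. If $w_{\g}$ is dominant, then its Jacobian minors have degree at most $(d-1)\dim\g$, and \eqref{eq:GHS} gives
\begin{equation}\label{eq:trivial}
\epsilon_{\star}(w_{\g})\geq\frac{1}{(d-1)\dim\g}.
\end{equation}

\begin{question}[{\cite[Question 1.16(2)]{GHS}}]\label{q:main}
Is $\epsilon_{\star}(w_{\g})$ bounded from below by a positive constant depending only on $\deg w$, as $\g$ runs over the simple Lie algebras?
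\end{question}

Bounded degree and equivariance alone do not give such a bound. If $\kappa$ is the Killing form of a complex simple Lie algebra $\g$, the cubic map $X\mapsto\kappa(X,X)X$ has Jacobian $3\kappa(X,X)^{\dim\g}$, so its exponent is $1/\dim\g$.

Some rank-independent results on word maps are known. Aizenbud and Avni \cite{AA16} showed that a bounded convolution power of the commutator map on a classical Lie algebra is flat with fibers of rational singularities, a property abbreviated (FRS). Glazer and Hendel \cite[Theorems A and D]{GH24} proved that $O(d^{4})$ convolutions suffice for every word and every simple Lie algebra on which it does not vanish, and they bounded the log-canonical thresholds of the fibers. For group words on compact Lie groups, see \cite{AGL,AGKL}. These results control the mass of small balls, or the behavior after convolution. They do not bound $\epsilon_{\star}$, which is sensitive to the mass near arbitrary subvarieties of the target. Indeed, the reverse Young inequality of \cite{GHS} already fails for two-dimensional targets \cite[\S3.4]{GHS}.

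\subsection{Main results}

\subsubsection{A lower bound on $\epsilon_{\star}$ independent of the Lie algebra}

Our first theorem answers Question \ref{q:main} affirmatively.

\begin{thm}\label{thm:main}
Let $F$ be a local field of characteristic $0$, let $w$ be a Lie algebra word of degree $d$ with coefficients in $F$, and let $\g$ be a semisimple Lie algebra over $F$. If $w_{\g}$ is dominant, then
\[
\epsilon_{\star}(w_{\g})\geq\frac{1}{4032\,d^{3}}.
\]
The map $w_{\g}$ is dominant whenever every simple factor of $\g_{\overline{F}}$ has rank at least $24d$.
\end{thm}

The dominance assumption cannot be dropped in small rank, where $w$ may be an identity of $\g$. Without it, the pushforward has no density at all.

\subsubsection{A bound of optimal order}

Bandman, Gordeev, Kunyavskii and Plotkin \cite{BGKP12} proved that a word which is not an identity of $\fsl_{2}$ is dominant on every complex semisimple Lie algebra. When $w_{\mathrm{top}}$ belongs to this class, we obtain a bound which is linear in $1/d$.

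\begin{thm}\label{thm:linear}
Let $F$, $w$, $d$ and $\g$ be as in Theorem \ref{thm:main}, and suppose that $w_{\mathrm{top}}$ is not an identity of $\fsl_{2}$. Then $w_{\g}$ is dominant, and
\[
\epsilon_{\star}(w_{\g})\geq\frac{1}{252\,d}.
\]
\end{thm}

\begin{rem}\label{rem:Engel}
Theorem \ref{thm:linear} is sharp up to the constant, for every $\g$ and $F$. Consider the Engel word $w=(\ad x_{1})^{d-1}x_{2}$ with $d\geq3$. Let $x_{1}$ range over a small ball of volume $\delta$ around $0$, and $x_{2}$ over a fixed ball. Then $w$ takes values in a ball of volume $O(\delta^{d-1})$. If the density is in $L^{1+\epsilon}$, H\"older's inequality gives $\delta=O(\delta^{(d-1)\epsilon/(1+\epsilon)})$. Hence $\epsilon_{\star}(w_{\g})\leq1/(d-2)$.
\end{rem}

In both theorems, we prove the stated bound for the log-canonical threshold of the Jacobian ideal at every point.

\subsubsection{Applications to convolutions of word maps}

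The convolution of maps $\phi_{i}:X_{i}\to\g$, $1\leq i\leq t$, is the map $\prod_{i}X_{i}\to\g$ given by $\sum_{i}\phi_{i}$.

\begin{cor}\label{cor:FRS}
Let $\g$ be an absolutely simple Lie algebra over a number field $K$. Let $w_{1},\dots,w_{t}$ be Lie algebra words over $K$ of degree at most $d$, none of which is an identity of $\g$. The convolution of the maps $(w_{i})_{\g}$ is (FRS) in each of the following cases:
\begin{enumerate}
\item $t\geq6000\,d^{3}$.
\item $t\geq300\,d$, and no $(w_{i})_{\mathrm{top}}$ is an identity of $\fsl_{2}$.
\end{enumerate}
\end{cor}

Item (1) lowers the exponent in \cite[Theorem A(2)]{GH24} from $4$ to $3$. The optimal exponent is asked for in \cite[Question 1.15]{GH24}. Item (2) shows that it equals $1$ for the words considered there, since the computation in Remark \ref{rem:Engel} shows that Engel words need at least $d-1$ convolutions.

\subsection{The method and its relation to earlier work}

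Log-canonical thresholds can only decrease under restriction and degeneration. It is therefore enough to take $w$ homogeneous, and to find one linear subspace of $\g^{r}$ on which one Jacobian minor has mild singularities. We use tuples of the form $\rho\otimes A$, where $\rho$ is a fixed tuple of $N\times N$ matrices and $A$ is a variable matrix of size about $\rk(\g)/N$.

On these tuples the differential of $w$ is never surjective, because each of the many $N\times N$ blocks of $w(\rho\otimes A)$ has trace zero. We repair this by attaching a single vector $v$, which links all the blocks to a fixed small subalgebra. The leading part of the resulting minor is the product of a Krylov determinant $\det(v,Av,A^{2}v,\dots)$ and an explicit symmetric function of the eigenvalues of $A$. Its threshold is at least of order $1/(N^{2}d)$, whatever the size of $A$ (\S\ref{sec:lower}). In \S\ref{sec:admissible} we show that one can take $N=12d-4$ in general, and $N=3$ in the setting of Theorem \ref{thm:linear}.

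Several ingredients come from elsewhere. Degenerations of word maps are the main tool of \cite{GH24}, and Jacobian thresholds are applied to group words in bounded rank in \cite{AGL}. The Jacobian of the characteristic polynomial along one column is used for $L^{q}$ estimates in \cite{AAGKS}. The degeneration of minors to their antidiagonal terms is familiar from \cite{KM05}, and the induction on the rank in Proposition \ref{prop:dominant} is Borel's \cite{Bor83}. Evaluation on weighted shifts is a standard device in the theory of polynomial identities. The eigenvalues and images of noncommutative polynomials on large matrices are studied in \cite{BV,Eig}, and we claim no novelty for dominance on $\fsl_{n}$ for large $n$. We prove it here because we need a threshold which is linear in $d$.

\subsection{Future directions}

Two questions are left open by this paper. First, we do not determine the optimal power of $d$ for arbitrary words: the worst case of $\epsilon_{\star}$ lies between $d^{-3}$ and $d^{-1}$, up to constants. Second, our reduction to the origin uses homogeneity, so it does not treat the group words of \cite[Question 1.16(1)]{GHS}.

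\subsection{Conventions}
\begin{enumerate}
\item In \S\S\ref{sec:prelim}--\ref{sec:lower} the ground field is $\C$, unless stated otherwise.
\item $\cA=\bigoplus_{k}\cA_{k}$ is the free associative algebra on $x_{1},\dots,x_{r}$, and $\cL_{r}\subset\cA$. We denote monomials by $\sm,\sn$, their length by $|\sm|$, and the coefficient of $\sm$ in $w$ by $w_{\sm}$.
\item We write $w$ for $w_{\g}$ and $\cJ_{w}$ for its Jacobian ideal when $\g$ is clear.
\item $d_{X}f$ and $d^{2}_{X}f$ are the differential and the Hessian of $f$ at $X$.
\item $f\doteq g$ means that $f=cg$ for a non-zero constant $c$.
\end{enumerate}

\section{Preliminaries: log-canonical thresholds}\label{sec:prelim}

We write $\lct_{x}(\mathfrak{a})$ for the log-canonical threshold of a non-zero ideal $\mathfrak{a}$ of polynomials at a point $x$. We use the following standard facts; see \cite{DK01,Mus12}.
\begin{enumerate}
\item[(L1)] If the generators of $\mathfrak{a}_{t}$ depend polynomially on $t$ and $\mathfrak{a}_{0}\neq0$, then $\lct_{0}(\mathfrak{a}_{t})\geq\lct_{0}(\mathfrak{a}_{0})$ for small $t$. In particular, $\lct_{0}(f)\geq\lct_{0}(f_{0})$ if $f_{0}$ is the initial form of $f$ for some weights on the variables.
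\item[(L2)] If $\Psi$ is a linear map and $0\neq f\in\Psi^{*}\mathfrak{a}$, then $\lct_{0}(\mathfrak{a})\geq\lct_{0}(f)$.
\item[(L3)] $\lct_{0}(fg)^{-1}\leq\lct_{0}(f)^{-1}+\lct_{0}(g)^{-1}$. The threshold of a product of ideals in disjoint sets of variables is the minimum of the two thresholds.
\item[(L4)] $\lct_{x}(f)\geq1/\deg f$ for $f\neq0$. The threshold at $0$ of a monomial is the inverse of its largest exponent.
\end{enumerate}
If $\mathfrak{a}$ is defined over a local field $F$ of characteristic $0$, we fix an isomorphism $\overline{F}\simeq\C$. Then $\lct_{F}(\mathfrak{a};x)\geq\lct_{x}(\mathfrak{a})$, since both sides are computed from a log resolution over $F$ and the left one involves only the divisors with $F$-points (see \cite[Lemma 2.3]{GHS}).

\begin{lem}\label{lem:top}
If $w_{\mathrm{top}}$ is dominant on $\g$, then so is $w$, and $\lct_{X}(\cJ_{w})\geq\lct_{0}(\cJ_{w_{\mathrm{top}}})$ for all $X\in\g^{r}$.
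\end{lem}

\begin{proof}
The map $Y\mapsto t^{d}w(X+t^{-1}Y)$ is polynomial in $t$ and equals $w_{\mathrm{top}}$ at $t=0$. For $t\neq0$ it differs from $w$ by affine changes of coordinates. Now apply (L1).
\end{proof}

The next two lemmas give thresholds which do not depend on the size of the matrix.

\begin{lem}\label{lem:symmetric}
Let $\varphi(a_{1},\dots,a_{m})$ be a non-constant homogeneous symmetric polynomial with lexicographically leading monomial $\prod_{k}a_{k}^{\mu_{k}}$, and set $\mu_{m+1}=0$. Regard $\varphi$ as a polynomial on $\fgl_{m}$ by evaluating it at the eigenvalues. Then
\[
\lct_{0}(\varphi)\geq\frac{1}{\max_{k}(\mu_{k}-\mu_{k+1})}.
\]
\end{lem}

\begin{proof}
Let $e_{k}(A)$ be the sum of the principal $k\times k$ minors of $A$, and $D_{k}(A)$ the upper left one. Then $\varphi$ is a linear combination of the products $\prod_{k}e_{k}^{\theta_{k}-\theta_{k+1}}$ over partitions $\theta$ which are lexicographically at most $\mu$, and $\mu$ itself occurs. Give the entries of the $i$-th row the weight $n_{i}$, where $n_{1}\gg\dots\gg n_{m}>0$. The part of $e_{k}$ of highest weight is $D_{k}$. Hence the part of $\varphi$ of highest weight is a non-zero multiple of $\prod_{k}D_{k}^{\mu_{k}-\mu_{k+1}}$.

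Next give $A_{ij}$ the weight $-ij$. By the rearrangement inequality, the part of $D_{k}$ of highest weight is $\pm\prod_{i+j=k+1}A_{ij}$. These monomials are squarefree and pairwise coprime, so the lemma follows from (L1) and (L4).
\end{proof}

\begin{lem}\label{lem:Krylov}
The polynomial $\Kr(A,v):=\det(v,Av,\dots,A^{m-1}v)$ on $\fgl_{m}\times\C^{m}$ satisfies $\lct_{0}(\Kr)=1$.
\end{lem}

\begin{proof}
Let $A$ and $v$ have independent standard complex Gaussian entries. After a unitary change of basis depending on $v$, we have $v=\|v\|e_{1}$. Then $|\Kr(A,v)|=\|v\|^{m}|\Kr(A',v')|$, where $A'$ is the lower right block of $A$ of size $m-1$, and $v'$ consists of the last $m-1$ entries of the first column. By induction, $|\Kr|$ has the law of $\prod_{k=1}^{m}\|g_{k}\|^{k}$, with independent standard Gaussian vectors $g_{k}\in\C^{k}$. Thus $\mathbb{E}|\Kr|^{-2s}<\infty$ for all $s<1$. The threshold of a single polynomial vanishing at $0$ is at most $1$.
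\end{proof}

\section{Variation of eigenvalues}\label{sec:variation}

From here until the end of \S\ref{subsec:test}, $w$ is a homogeneous Lie algebra word of degree $d\geq2$. Its values on matrices have trace zero, and they do not change when scalars are added to the arguments.

\subsection{An element of the Jacobian ideal}

Let $\g$ be simple of rank $\ell$, with Cartan subalgebra $\ft$ and basic invariants $\chi=(\chi_{1},\dots,\chi_{\ell})$. Let $\Delta$ be the product of the positive roots. Recall that the Jacobian of $\chi|_{\ft}$ is a non-zero multiple of $\Delta$. If $w(X)$ is regular semisimple, then a local inverse of $\chi|_{\ft}$ defines the \emph{eigenvalue map}
\[
\lambda:=(\chi|_{\ft})^{-1}\circ\chi\circ w.
\]
It is a holomorphic, conjugation invariant map from a conjugation invariant neighborhood of $X$ to $\ft$.

\begin{lem}\label{lem:minor}
There is a polynomial $\Gamma(X;Y_{1},\dots,Y_{\ell})$ on $(\g^{r})^{\ell+1}$, lying in the ideal generated by $\cJ_{w}$ in the variable $X$, such that whenever $w(X)$ is regular semisimple,
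\[
\Gamma(X;Y_{1},\dots,Y_{\ell})\doteq\Delta(\lambda(X))^{3}\det\big(d_{X}\lambda(Y_{1}),\dots,d_{X}\lambda(Y_{\ell})\big).
\]
\end{lem}

\begin{proof}
Put $y=w(X)$, and define $T\in\End(\g)$ by
\[
T(e)=d_{X}w\Big([X,e]+\sum_{j}d_{y}\chi_{j}(e)Y_{j}\Big)=[y,e]+\sum_{j}d_{y}\chi_{j}(e)\,d_{X}w(Y_{j}).
\]
By the Cauchy--Binet formula, $\Gamma:=\det T$ lies in the ideal generated by $\cJ_{w}$. Suppose that $y$ is regular semisimple. On $[y,\g]=\ker d_{y}\chi$, the operator $T$ acts as $\ad y$, with determinant $\pm\Delta(\lambda(X))^{2}$. On the quotient, which $d_{y}\chi$ identifies with $\C^{\ell}$, it has the matrix $(d_{X}(\chi_{i}\circ w)(Y_{j}))_{i,j}$. The chain rule gives the third factor $\Delta$.
\end{proof}

\subsection{Linking two blocks}

The following lemma turns second derivatives at a block diagonal tuple into first derivatives at a block triangular one.

\begin{lem}\label{lem:link}
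Let a torus $Z$ act linearly on a vector space and fix the point $X$. Let $f$ be a $Z$-invariant holomorphic function on a $Z$-invariant neighborhood of $X$. Let $\gamma_{1},\dots,\gamma_{k}$ be linearly independent characters of $Z$, and let $U=\sum_{j}U_{j}$, where $U_{j}$ has weight $\gamma_{j}$. Then $f(X+U)=f(X)$, and
\[
d_{X+U}f(Y)=\begin{cases}d_{X}f(Y)&\text{if }Y\text{ has weight }0,\\ d^{2}_{X}f(U_{j},Y)&\text{if }Y\text{ has weight }-\gamma_{j}.\end{cases}
\]
\end{lem}

\begin{proof}
For each $z\in\C^{k}$, the closure of the $Z$-orbit of $X+\sum_{j}z_{j}U_{j}$ contains $X$. So $f$ is defined there and equals $f(X)$. The function $z\mapsto d_{X+\sum z_{j}U_{j}}f(Y)$ is entire. By invariance, it only contains monomials $\prod_{j}z_{j}^{n_{j}}$ for which $\sum_{j}n_{j}\gamma_{j}$ is minus the weight of $Y$.
\end{proof}

Write
\[
w=\sum_{i,j}x_{i}H_{ij}x_{j}=\sum_{j}P_{j}x_{j}=\sum_{i}x_{i}Q_{i},
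\]
with $H_{ij}\in\cA_{d-2}$ and $P_{j},Q_{i}\in\cA_{d-1}$. For $\rho\in\End(V)^{r}$, we regard $H(\rho)=(H_{ij}(\rho))$ as an operator on $V^{r}$. If $w(\rho)$ is invertible, define another operator $S(\rho)$ on $V^{r}$ by
\begin{equation}\label{eq:S}
S_{ij}(\rho):=H_{ij}(\rho)-Q_{i}(\rho)\,w(\rho)^{-1}P_{j}(\rho).
\end{equation}
The subtracted operator factors through $V$. Hence $S(\rho)\neq0$ if $\rk H(\rho)>\dim V$.

Suppose that $w(\rho)$ is invertible, and take $\nu\in\End(W)^{r}$, $\tau\in\Hom(W,V)^{r}$ and $\tau'\in\Hom(V,W)^{r}$. For $a\neq0$ and small $s$, consider the sum of those eigenvalues of
\[
w\begin{pmatrix}a\rho&z\tau\\ z'\tau'&s\nu\end{pmatrix}
\]
which tend to eigenvalues of $a^{d}w(\rho)$ as $z,z'\to0$. Let $\beta(a,s)$ be the coefficient of $zz'$ in this sum. It is holomorphic in $s$ near $0$.

\begin{lem}\label{lem:beta}
We have $\beta(a,0)=-a^{d-2}\sum_{i,j}\tr\big(\tau'_{i}S_{ij}(\rho)\tau_{j}\big)$. In particular, if $\rk H(\rho)>\dim V$ and $W\neq0$, then $\tau$ and $\tau'$ can be chosen so that $\beta(a,0)\doteq a^{d-2}$.
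\end{lem}

\begin{proof}
Since $S(a\rho)=a^{d-2}S(\rho)$, we may take $a=1$. At $s=0$, the leading terms of the four blocks of the above matrix are
\[
\begin{pmatrix}w(\rho)&z\sum_{j}P_{j}(\rho)\tau_{j}\\ z'\sum_{i}\tau'_{i}Q_{i}(\rho)&zz'\sum_{i,j}\tau'_{i}H_{ij}(\rho)\tau_{j}\end{pmatrix}.
\]
Up to terms of higher order, the sum of the small eigenvalues is the trace of the Schur complement, namely $zz'\sum_{i,j}\tr(\tau'_{i}S_{ij}(\rho)\tau_{j})$. The sum of all the eigenvalues is zero.
\end{proof}

\subsection{Admissible sizes and dominance}

\begin{defn}\label{def:admissible}
An integer $N\geq3$ is \emph{admissible} for $w$ if $w$ is dominant on $\fsl_{N}$, and $\rk H(\rho)>N$ for some $\rho\in\fsl_{N}^{r}$.
\end{defn}

If $N$ is admissible, then a general $\rho\in\fsl_{N}^{r}$ has the following properties:
\begin{equation}\label{eq:general}
\begin{gathered}
d_{\rho}w\text{ is onto }\fsl_{N},\qquad\rk H(\rho)>N,\\
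\text{the eigenvalues }\omega_{1},\dots,\omega_{N}\text{ of }w(\rho)\text{ are non-zero, and }\omega_{p}\neq\pm\omega_{q}\text{ for }p\neq q.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:dominant}
If $N$ is admissible for $w$, then $w$ is dominant on every classical simple Lie algebra of rank $\ell\geq2N$.
\end{prop}

\begin{proof}
We first show that $w$ is dominant on $\fsl_{n}$ for all $n\geq N$. Suppose this holds for $n$. The closure of $\chi(w(\fsl_{n+1}^{r}))$ is irreducible, and it contains the hyperplane $\{\det=0\}$. By Amitsur's theorem that generic matrices generate a domain with a division ring of fractions \cite[Theorem 3.2.6]{Row80}, a polynomial which is not an identity of $\fgl_{n+1}$ takes an invertible value. So the closure is larger than the hyperplane, and $\chi\circ w$ is dominant. A general fiber of $\chi$ is a single orbit, so $w$ is dominant.

Now let $\g$ be orthogonal or symplectic, with Levi subalgebra $\fgl(V_{1})\oplus\fgl(V_{2})$, where $\dim V_{1}=N$ and $\dim V_{2}=\ell-N\geq N$. Let $X=(\rho,s\nu)$, with $\rho\in\fsl(V_{1})^{r}$ and $\nu\in\fsl(V_{2})^{r}$ general and $s\neq0$ small. Then $w(X)$ is regular semisimple. Let $\lambda^{(1)}$ and $\lambda^{(2)}$ be the sums of the coordinates of $\lambda$ belonging to $V_{1}$ and to $V_{2}$. The differential $d_{X}\lambda$ maps $\fsl(V_{1})^{r}\oplus\fsl(V_{2})^{r}$ onto the subspace of $\ft$ where both sums vanish.

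The subspaces $\Hom(V_{2},V_{1})$ and $\Hom(V_{2}^{*},V_{1})$ of $\g$ have linearly independent weights for the center of the Levi subgroup. They lie in the subalgebras $\fgl(V_{1}\oplus V_{2})$ and $\fgl(V_{1}\oplus V_{2}^{*})$, respectively. Apply Lemma \ref{lem:beta} in each of these. We obtain tuples $U_{1},U_{2}$ in the two subspaces, and tuples $Y_{1},Y_{2}$ of the opposite weights, such that
\[
d^{2}_{X}(\lambda^{(1)},\lambda^{(2)})(U_{1},Y_{1})=(\beta_{1},-\beta_{1}),\qquad d^{2}_{X}(\lambda^{(1)},\lambda^{(2)})(U_{2},Y_{2})=(\beta_{2},\beta_{2}),
\]
with $\beta_{1}\beta_{2}\neq0$ for small $s$. By Lemma \ref{lem:link}, $d\lambda$ is surjective at $X+U_{1}+U_{2}$. Hence $\cJ_{w}\neq0$ by Lemma \ref{lem:minor}.
\end{proof}

\section{Admissible sizes}\label{sec:admissible}

\subsection{Words which are not identities of $\fsl_{2}$}

\begin{prop}\label{prop:three}
If $w$ is not an identity of $\fsl_{2}$, then $3$ is admissible for $w$.
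\end{prop}

\begin{proof}
By \cite{BGKP12}, $w$ is dominant on $\fsl_{2}$ and on $\fsl_{3}$. Choose $X\in\fsl_{2}^{r}$ with $w(X)\neq0$ and $d_{X}w$ surjective, and set $\rho=\ad X\in\fsl_{3}^{r}$. Then $w(\rho)=\ad w(X)$ has rank $2$.

Evaluating $w$ on the matrices $\left(\begin{smallmatrix}\ad X_{j}&Y_{j}\\0&0\end{smallmatrix}\right)$ shows that $d_{X}w(Y)=\sum_{j}P_{j}(\rho)Y_{j}$. So the row $(P_{j}(\rho))_{j}$ has rank $3$. The anti-automorphism of $\cA$ sending each $x_{i}$ to $-x_{i}$ sends $w$ to $-w$, and therefore sends $P_{j}$ to $Q_{j}$. Hence $Q_{j}(\rho)$ is the transpose of $P_{j}(\rho)$ for the Killing form, and the column $(Q_{i}(\rho))_{i}$ has rank $3$ as well. The Frobenius rank inequality, applied to $w=\sum x_{i}H_{ij}x_{j}$, gives $\rk H(\rho)\geq3+3-2$.
\end{proof}

\subsection{Lie elements of the free associative algebra}

The rest of this section is devoted to the following result.

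\begin{prop}\label{prop:admissible}
The integer $12d-4$ is admissible for every homogeneous Lie algebra word of degree $d\geq2$.
\end{prop}

We start with the algebraic properties of $w$ which enter the proof. Set
\[
\cM:=\sum_{0<k<d}\cA_{k}\,w\,\cA_{d-k}\subset\cA_{2d}.
\]

\begin{lem}\label{lem:free}
\begin{enumerate}
\item $w$ is not a product of two homogeneous elements of positive degree.
\item If $fw=wf'$ with $f,f'\in\cA_{e}$ and $e>0$, then $f\in w\cA$. In particular, $f=0$ if $e<d$.
\item $w^{2}\notin\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $\cA$ is the enveloping algebra of $\cL_{r}$. Its associated graded algebra for the Poincar\'e--Birkhoff--Witt filtration is a domain, and $w$ has filtration degree $1$.

(2) Regard both sides as tensors. If $e\geq d$, contract the last $d$ places with a functional which is $1$ on $w$. This gives $f\in w\cA$. If $e<d$ and $f\neq0$, contract the last $e$ places with a functional which is $1$ on $f'$. This gives $w\in f\cA$, contradicting (1).

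(3) The lexicographically smallest monomial $\su$ of $w$ is a Lyndon word \cite[Theorem 5.1]{Reu93}. Hence two different occurrences of $\su$ in a monomial cannot overlap. The space $\cM$ is spanned by the elements $\sm w\sn$, with $\sm,\sn$ non-empty and $|\sm|+|\sn|=d$. Their smallest monomials $\sm\su\sn$ are pairwise distinct, and they differ from the smallest monomial $\su\su$ of $w^{2}$. So these elements and $w^{2}$ are linearly independent.
\end{proof}

We also identify $w$ with the multilinear form $w(c_{1},\dots,c_{d})=\sum w_{x_{i_{1}}\cdots x_{i_{d}}}c_{1,i_{1}}\cdots c_{d,i_{d}}$ in vectors $c_{k}\in\C^{r}$. Given $r$-tuples $C_{2},\dots,C_{d-1}$ of $2\times2$ matrices, let $H(C_{2},\dots,C_{d-1})$ be the $2r\times2r$ matrix whose $(i,j)$ block is
\[
\sum w_{x_{i}x_{i_{2}}\cdots x_{i_{d-1}}x_{j}}\,C_{2,i_{2}}\cdots C_{d-1,i_{d-1}}.
\]

\begin{lem}\label{lem:rank}
For general $C_{2},\dots,C_{d-1}$, this matrix has rank at least $4$.
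\end{lem}

\begin{proof}
It is enough to find one such choice. Factor the multilinear form $w$ into irreducible commutative polynomials $\phi_{B}$. Here $B$ runs over a partition of $\{1,\dots,d\}$, and $\phi_{B}$ is multilinear in the $c_{k}$ with $k\in B$. By Lemma \ref{lem:free}(1), no interval $[1,k]$ with $k<d$ is a union of parts.

Let $B_{1}$ be the part containing $1$. As long as $\max B_{l}<d$, let $B_{l+1}$ be the part with the largest maximum among those whose minimum is less than $\max B_{l}$. We obtain parts $B_{1},\dots,B_{k}$, whose minima $p_{l}$ and maxima $q_{l}$ satisfy
\[
1=p_{1}<p_{2}<q_{1}<p_{3}<q_{2}<\dots<p_{k}<q_{k-1}<q_{k}=d.
\]
Substitute general tuples of scalars at all the other places. Each $\phi_{B_{l}}$ becomes a bilinear form in $c_{p_{l}}$ and $c_{q_{l}}$. Its rank is at least $2$, since otherwise $\phi_{B_{l}}$ would be reducible by Gauss's lemma. The other factors become non-zero constants. After restricting each of the $2k$ remaining places to a suitable plane and choosing bases, the $l$-th form is $\sum_{e=1}^{2}c_{p_{l},e}c_{q_{l},e}$.

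The corresponding $4\times4$ compression of our matrix is a non-zero multiple of $T_{1}\cdots T_{k-1}$, where $T_{l}$ has the blocks $(T_{l})_{ee'}=C_{p_{l+1},e'}C_{q_{l},e}$. Take $C_{p_{l+1}}=(1,E_{12})$ and $C_{q_{l}}=(1,E_{21})$, where $E_{ab}$ are the matrix units. Then
\[
T_{l}=\begin{pmatrix}1&E_{12}\\E_{21}&E_{12}E_{21}\end{pmatrix},
\]
which is invertible because $[E_{12},E_{21}]$ is.
\end{proof}

\subsection{Cyclically graded tuples}

For $X\in\End(V)^{r}$, let $C(X)\subset\End(V)$ be the annihilator of the image of $d_{X}w$ under the trace form. Thus $\Theta\in C(X)$ if and only if
\begin{equation}\label{eq:coker}
\sum_{\sm,\sn}w_{\sm x_{i}\sn}\,\sn(X)\,\Theta\,\sm(X)=0\qquad\text{for all }i.
\end{equation}
The image of $d_{X}w$ contains $[\End(V),w(X)]$, so every $\Theta\in C(X)$ commutes with $w(X)$. The differential is onto $\fsl(V)$ exactly when $C(X)$ consists of the scalars.

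Set $L:=3d-1$, which is prime to $d$. Let $V=\bigoplus_{a\in\Z/L}V_{a}$ with $\dim V_{a}=k$. We say that an operator has \emph{degree} $t\in\Z/L$ if it maps each $V_{a+t}$ to $V_{a}$. Let $R_{k}$ be the space of $r$-tuples of operators of degree $1$. For $\rho\in R_{k}$, the space $C(\rho)=\bigoplus_{t}C_{t}(\rho)$ is graded. Let $\kappa_{t}(k)$ be the minimum of $\dim C_{t}(\rho)$ over $R_{k}$, which is attained by a general $\rho$.

A general $\rho\in R_{k}$ has two further properties.
\begin{enumerate}
\item[(a)] \emph{The operator $w(\rho)$ is invertible and has simple spectrum.} For $k=1$, it is a cyclic permutation of length $L$ with non-zero weights, the weights being values of the multilinear form $w$ at $d$ consecutive edges of the cycle. For larger $k$, take a direct sum of such tuples with general scalings.
\item[(b)] \emph{If $k\geq2$, the restriction of $S(\rho)$ to each $V_{a}^{r}$ has rank at least $2$.} For $k=2$, the restriction of $H(\rho)$ has rank at least $4$ by Lemma \ref{lem:rank}, and the subtracted term in \eqref{eq:S} factors through a single graded piece. For larger $k$, add elements of $R_{1}$.
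\end{enumerate}
By (a), the centralizer of $w(\rho)$ has the basis $w(\rho)^{h}$, $0\leq h<kL$. Hence $\kappa_{t}(k)\leq k$.

\begin{lem}\label{lem:drop}
Let $k\geq2$. Then $\kappa_{t}(k+1)\leq\kappa_{t}(k)$. If equality holds, then $C_{t}(\rho)$ consists of scalars for a general $\rho\in R_{k}$.
\end{lem}

\begin{proof}
Fix a general $\rho\in R_{k}$. Let $W$ have a basis $e_{1},\dots,e_{L}$, with $e_{a}$ in the $a$-th graded piece. For vectors $c_{1},\dots,c_{L-1}\in\C^{r}$, define a nilpotent tuple on $W$ by $\nu_{i}=\sum_{a<L}c_{a,i}E_{a,a+1}$. Note that $f\mapsto f(\nu)_{ab}$ identifies $\cA_{b-a}$ with the space of multilinear forms in $c_{a},\dots,c_{b-1}$. Let $u\in\Hom(W,V)^{r}$ satisfy $u_{j}e_{a}\in V_{a-1}$, and consider
\[
X=\begin{pmatrix}\rho&u\\0&\nu\end{pmatrix}\in R_{k+1}.
\]
The upper right block of $\sm(X)$ is $U(\sm):=\sum_{\sm=\sm'x_{j}\sm''}\sm'(\rho)\,u_{j}\,\sm''(\nu)$. We extend $U$ to $\cA$ by linearity.

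Let $\Theta\in C_{t}(X)$. It commutes with $w(X)$, where $w(\rho)$ is invertible and $w(\nu)$ is nilpotent. Therefore
\begin{equation}\label{eq:eta}
\Theta=\begin{pmatrix}\xi&\eta\\0&\Xi\end{pmatrix},\qquad\eta=\sum_{h\geq0}w(\rho)^{-h-1}\big(\xi U(w)-U(w)\Xi\big)w(\nu)^{h},
\end{equation}
and $\Xi$ commutes with $w(\nu)$. The upper left block of \eqref{eq:coker} says that $\xi\in C_{t}(\rho)$. The upper right block says that
\begin{equation}\label{eq:E}
\cE_{i}:=\sum_{\sm,\sn}w_{\sm x_{i}\sn}\Big(\sn(\rho)\,\xi\,U(\sm)+U(\sn)\,\Xi\,\sm(\nu)+\sn(\rho)\,\eta\,\sm(\nu)\Big)=0.
\end{equation}
Substituting \eqref{eq:eta} and collecting terms, we can write
\begin{equation}\label{eq:E2}
\cE_{i}=\sum_{j,\sm}T^{\sm}_{ij}\,u_{j}\,\sm(\nu)+\sum_{j,\sm,\sn}T^{\sm,\sn}_{ij}\,u_{j}\,\sm(\nu)\,\Xi\,\sn(\nu).
\end{equation}
The operators $T^{\sm}_{ij}$ depend only on $\rho$ and, linearly, on $\xi$. The operators $T^{\sm,\sn}_{ij}$ depend only on $\rho$. For the empty monomials, $T^{1,1}_{ij}=S_{ij}(\rho)$.

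\medskip
\noindent\emph{Step 1: $\xi$ determines $\Theta$.} As $\Xi$ has degree $t$, we have $\Xi e_{b}=\Xi_{b}e_{\hat{b}}$, with $\Xi_{b}\in\C$ and $\hat{b}\equiv b-t$ modulo $L$. Applying \eqref{eq:E2} to $e_{b}$ gives
\begin{equation}\label{eq:column}
\Xi_{b}\Lambda_{b}(u)+\Lambda'_{b}(u)=0
\end{equation}
in $V^{r}$. Here $\Lambda_{b}$ and $\Lambda'_{b}$ are linear in $u$, the map $\Lambda_{b}$ does not depend on $\Theta$, and $\Lambda'_{b}$ depends linearly on $(\xi,\Xi_{1},\dots,\Xi_{b-1})$. On those $u$ which vanish on all basis vectors except $e_{\hat{b}}$, the map $\Lambda_{b}$ is the restriction of $S(\rho)$ to $V_{\hat{b}-1}^{r}$. So $\rk\Lambda_{b}\geq2$ by (b).

For any $\nu$ and general $u$, all the $\Lambda_{b}(u)$ are non-zero. Then \eqref{eq:column} and \eqref{eq:eta} show that $\Theta\mapsto\xi$ is an injection $C_{t}(X)\to C_{t}(\rho)$. This proves the inequality.

\medskip
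\noindent\emph{Step 2: $\Xi$ does not depend on $u$.} From now on assume that $\kappa_{t}(k+1)=\kappa_{t}(k)$, so that the injection is a bijection. Fix $\xi\in C_{t}(\rho)$ and $\nu$. For general $u$ we obtain a unique $\Xi$.

Suppose that $\Xi_{1},\dots,\Xi_{b-1}$ do not depend on $u$. Then $\Lambda'_{b}$ is a fixed linear map, and $\Lambda'_{b}(u)=-\Xi_{b}(u)\Lambda_{b}(u)$ for general $u$. For general $u$ and $\tilde{u}$, the vectors $\Lambda_{b}(u)$ and $\Lambda_{b}(\tilde{u})$ are linearly independent. Evaluating at $u+\tilde{u}$ gives $\Xi_{b}(u)=\Xi_{b}(\tilde{u})$. By induction, there is an operator $\Xi$, depending only on $\xi$ and $\nu$ and commuting with $w(\nu)$, for which \eqref{eq:E2} vanishes for all $u$.

\medskip
\noindent\emph{Step 3: the entries of $\Xi$.} Take $u$ vanishing on all basis vectors except $e_{a}$, and apply \eqref{eq:E2} to $e_{b}$. For all $i,j$ and all $v\in V_{a-1}$ we obtain
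\begin{equation}\label{eq:entry}
\sum_{\sm}\sm(\nu)_{ab}\,T^{\sm}_{ij}v+\sum_{\sm,\sn}\big(\sm(\nu)\,\Xi\,\sn(\nu)\big)_{ab}\,T^{\sm,\sn}_{ij}v=0.
\end{equation}
The matrix entry $\Xi_{ab}$ occurs with the coefficient $S_{ij}(\rho)v$, which is non-zero for some $i,j,v$. The other entries which occur are $\Xi_{a+|\sm|,b-|\sn|}$, with $|\sm|+|\sn|>0$. Induction on $b-a$ shows that $\Xi_{ab}=0$ for $b<a$, and that for $b\geq a$ the entry $\Xi_{ab}$ is a multilinear form in $c_{a},\dots,c_{b-1}$. Write it as $f_{ab}(\nu)_{ab}$, with $f_{ab}\in\cA_{b-a}$.

Since $\Xi$ commutes with $w(\nu)$, we have $f_{ab}\,w=w\,f_{a+d,b+d}$ whenever $b+d\leq L$. Lemma \ref{lem:free}(2) now gives
\begin{equation}\label{eq:f}
f_{ab}\in w\cA\qquad\text{for }1\leq a<b\leq2d-1.
\end{equation}

\medskip
\noindent\emph{Step 4: $\xi$ is scalar.} Take $a=1$, $b=2d-1$ and $v\in V_{0}$ in \eqref{eq:entry}. This is an identity of multilinear forms in $c_{1},\dots,c_{2d-2}$, that is, an identity in $V\otimes\cA_{2d-2}$. Multiply it by $x_{j}$ on the left and by $x_{i}$ on the right, and sum over $i$ and $j$. We examine the resulting identity in $V\otimes\cA_{2d}$ modulo $V\otimes\cM$, following the three terms of \eqref{eq:E}.

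The first term only produces monomials of length at most $d$, so it does not contribute.

The second term produces elements $x_{j}\sn''\,f\,\sm x_{i}$, where $f$ is one of the $f_{a'b'}$ with $b'\leq2d-1$, and $\sm x_{i}\sn'x_{j}\sn''$ is a monomial of $w$. The total degree is $2d$, so $\deg f\geq d$. By \eqref{eq:f}, these elements lie in $\cM$.

By \eqref{eq:eta}, the third term produces elements
\[
(x_{j}\sm'')\,w^{h}\,(\sm x_{i})\qquad\text{and}\qquad(x_{j}\sm'')\,f\,w^{h}\,(\sm x_{i}),
\]
where $x_{j}\sm''$ is a suffix and $\sm x_{i}$ a prefix of a monomial of $w$. They lie in $\cM$ if $h\geq1$ or $\deg f>0$. In the remaining terms, both the suffix and the prefix have length $d$, and $f=f_{dd}$ is a scalar. These terms add up to
\[
w(\rho)^{-1}(\xi-f_{dd})v\otimes w^{2}.
\]
By Lemma \ref{lem:free}(3), the operator $\xi-f_{dd}$ vanishes on $V_{0}$. It commutes with $w(\rho)$, and the spaces $w(\rho)^{h}V_{0}$ span $V$ because $d$ is prime to $L$. Hence $\xi=f_{dd}$.
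\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:admissible}]
We have $\kappa_{t}(2)\leq2$ for all $t$. Applying Lemma \ref{lem:drop} twice gives $\kappa_{t}(4)=0$ for $t\neq0$, and $\kappa_{0}(4)=1$. So $C(\rho)$ consists of the scalars for a general $\rho\in R_{4}$, and $w$ is dominant on $\fsl_{4L}$. By Lemma \ref{lem:rank}, a direct sum $\rho$ of two general elements of $R_{2}$ satisfies $\rk H(\rho)\geq8L$, and it consists of matrices of trace zero. Thus $4L=12d-4$ is admissible.
\end{proof}

\section{Lower bound: proof of Theorems \ref{thm:main} and \ref{thm:linear}}\label{sec:lower}

\subsection{Classical Lie algebras of large rank}\label{subsec:test}

\begin{thm}\label{thm:amplify}
Let $w$ be homogeneous of degree $d\geq2$, and let $N$ be admissible for $w$. Then for every classical simple Lie algebra $\g$ of rank $\ell\geq3N$,
\[
\lct_{0}(\cJ_{w})\geq\frac{1}{27N^{2}d}.
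\]
\end{thm}

\begin{proof}
Write $\ell=Nm+\ell'$, with $m\geq1$ and $2N\leq\ell'<3N$. Let $\g'$ be the classical Lie algebra of the same type as $\g$ and of rank $\ell'$, with Cartan subalgebra $\ft'$ and natural module $W$. Note that $\dim W\leq6N$. Set $V=\C^{N}\otimes\C^{m}$. The natural module $E$ of $\g$ is $V\oplus W$ in type $A$, and $V\oplus W\oplus V^{*}$ otherwise. We regard $\fsl(V)$, $\g'$, $\Hom(W,V)$ and $\Hom(V,W)$ as subspaces of $\g$ in the usual way. Outside type $A$, an element of either of the last two spaces has a second component, in $\Hom(V^{*},W)$ or $\Hom(W,V^{*})$ respectively.

\medskip
\noindent\emph{The subspace and the minor.} Choose $\rho\in\fsl_{N}^{r}$ as in \eqref{eq:general}. By Proposition \ref{prop:dominant}, there is $\nu\in(\g')^{r}$ such that $w(\nu)$ is regular semisimple and $d_{\nu}w$ is onto $\g'$. Choose $\sigma_{1},\dots,\sigma_{N-1}\in\fsl_{N}^{r}$ and $\sigma'_{1},\dots,\sigma'_{\ell'}\in(\g')^{r}$ which the differentials of the eigenvalue maps, at $\rho$ and at $\nu$, send to bases of the Cartan subalgebras. By Lemma \ref{lem:beta}, there are $\tau\in\Hom(W,\C^{N})^{r}$ and $\tau'\in\Hom(\C^{N},W)^{r}$ with $\beta(a,0)\doteq a^{d-2}$.

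Define a linear map $\Psi:\fgl_{m}\times\C^{m}\times\C\to\g^{r}$ by
\[
\Psi(A,v,s)=\rho\otimes A+\tau\otimes v+s\nu.
\]
Let $e_{1},\dots,e_{m}$ be the standard basis of $\C^{m}$, and let $Y_{1},\dots,Y_{\ell}$ be the following tuples:
\begin{enumerate}
\item[(i)] $\sigma_{q}\otimes A^{j}$, for $1\leq q<N$ and $0\leq j<m$;
\item[(ii)] $\sigma'_{q}$, for $1\leq q\leq\ell'$;
\item[(iii)] $\tau'\otimes e_{j}^{*}$, for $1\leq j\leq m$.
\end{enumerate}
By Lemma \ref{lem:minor}, the polynomial $G(A,v,s):=\Gamma(\Psi(A,v,s);Y_{1},\dots,Y_{\ell})$ lies in $\Psi^{*}\cJ_{w}$. Conjugation by $g\in\mathrm{GL}_{m}$ respects the tuples in (i) and (ii), and changes the basis in (iii). Hence
\begin{equation}\label{eq:equivariance}
G(gAg^{-1},gv,s)=\det(g)\,G(A,v,s).
\end{equation}

\medskip
\noindent\emph{Computation of the minor.} Let $A=\mathrm{diag}(a_{1},\dots,a_{m})$ be general, and let $s\neq0$ be small. Put $V_{i}=\C^{N}\otimes e_{i}$ and $X=\rho\otimes A+s\nu$. The element $w(X)$ is regular semisimple. It acts on $V_{i}$ with the eigenvalues $\omega_{p}a_{i}^{d}$, and on $W$ as $s^{d}w(\nu)$. As linear coordinates on $\ft$ we use the traceless part of the eigenvalues on each $V_{i}$, the component in $\ft'$, and the sums $\lambda^{(i)}$ of the eigenvalues on the $V_{i}$.

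The diagonal torus of $\mathrm{GL}_{m}$ fixes $X$, and the tuples $\tau\otimes e_{i}$ have linearly independent weights. So Lemma \ref{lem:link} computes $d\lambda$ at $\Psi(A,v,s)=X+\sum_{i}v_{i}\,\tau\otimes e_{i}$.

The tuples (i) only move the traceless parts. On $V_{i}$, the tuple $\sigma_{q}\otimes A^{j}$ moves the eigenvalues by $a_{i}^{d-1+j}$ times their derivative at $\rho$ along $\sigma_{q}$. The determinant of this block is a non-zero multiple of
\[
\prod_{i}a_{i}^{(d-1)(N-1)}\prod_{i<j}(a_{i}-a_{j})^{N-1}.
\]
The tuples (ii) only move the component in $\ft'$, and they contribute a non-zero multiple of $s^{(d-1)\ell'}$.

For the tuples (iii), it therefore suffices to know the derivatives of the sums $\lambda^{(i)}$. These are
\begin{equation}\label{eq:sums}
v_{j}\,d^{2}_{X}\lambda^{(i)}(\tau\otimes e_{j},\tau'\otimes e_{j}^{*})=\delta_{ij}\,v_{j}\,\beta(a_{j},s).
\end{equation}
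Indeed, for $i\neq j$ the perturbation leaves $V_{i}$ a direct summand with the same action. For $i=j$, equality \eqref{eq:sums} is the definition of $\beta$ in type $A$. In the other types, $\lambda^{(j)}$ extends to a function near $X$ on $\fgl(E)^{r}$, which is invariant under separate rescalings of $V_{j}$ and $V_{j}^{*}$. So its Hessian is the sum of the contribution of the components between $W$ and $V_{j}$, which is $\beta(a_{j},s)$, and that of the components between $W$ and $V_{j}^{*}$. The latter is zero, since these components leave $V_{j}$ a direct summand.

For diagonal $A$ we have $\Kr(A,v)=\pm\prod_{i}v_{i}\prod_{i<j}(a_{i}-a_{j})$. Altogether,
\begin{equation}\label{eq:G}
G\doteq\Delta(\lambda(X))^{3}\,s^{(d-1)\ell'}\,\Kr(A,v)\prod_{i<j}(a_{i}-a_{j})^{N-2}\prod_{i}a_{i}^{(d-1)(N-1)}\beta(a_{i},s).
\end{equation}

\medskip
\noindent\emph{The lowest order term in $s$.} Each of the $n'\leq(\ell')^{2}$ positive roots of $\g'$ contributes a non-zero multiple of $s^{d}$ to $\Delta(\lambda(X))$. We evaluate the other positive roots at $s=0$, using \eqref{eq:general}.

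For each $i$, the roots involving $V_{i}$ and no other $V_{j}$ become non-zero multiples of $a_{i}^{d}$. Their number $n''$ does not depend on $i$, and is at most $N^{2}+N\dim W\leq7N^{2}$. For each $i<j$, the roots involving both $V_{i}$ and $V_{j}$ contribute
\[
\Pi(a_{i},a_{j})=\prod_{p,q}(\omega_{p}a_{i}^{d}-\omega_{q}a_{j}^{d})\qquad\text{or}\qquad\Pi(a_{i},a_{j})=\prod_{p,q}(\omega_{p}^{2}a_{i}^{2d}-\omega_{q}^{2}a_{j}^{2d}),
\]
in type $A$ and in the other types, respectively. By \eqref{eq:equivariance} and \eqref{eq:G}, we obtain the polynomial identity
\[
G(A,v,s)\doteq s^{K}\big(\Kr(A,v)\,\varphi(A)+O(s)\big),
\]
where $K=3dn'+(d-1)\ell'$, and $\varphi$ is the symmetric polynomial
\[
\varphi=\prod_{i}a_{i}^{e}\prod_{i<j}\Pi(a_{i},a_{j})^{3}(a_{i}-a_{j})^{N-2},\qquad e=3dn''+(d-1)(N-1)+d-2.
\]
Since $\ell'<3N$, we have $K\leq27N^{2}d$. Also $e\leq22N^{2}d$.

The form $\Pi(a_{i},a_{j})$ is not divisible by $a_{j}$. So the lexicographically leading monomial of $\varphi$ is $\prod_{i}a_{i}^{e+(m-i)h}$, where $h=3\deg\Pi+N-2\leq7N^{2}d$. Lemma \ref{lem:symmetric} gives $\lct_{0}(\varphi)\geq1/(22N^{2}d)$. Finally, by (L2), (L1), (L3) and Lemma \ref{lem:Krylov},
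\[
\lct_{0}(\cJ_{w})\geq\lct_{0}(G)\geq\lct_{0}\big(s^{K}\Kr\cdot\varphi\big)\geq\min\Big\{\frac{1}{K},\frac{1}{1+22N^{2}d}\Big\}\geq\frac{1}{27N^{2}d}.\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:linear}]
If $d=1$, then $w_{\g}$ is a linear surjection and there is nothing to prove. Assume that $d\geq2$. By \eqref{eq:GHS} and \S\ref{sec:prelim}, it suffices to bound $\lct_{X}(\cJ_{w})$ over $\C$ at every point $X$. By (L3), we may assume that $\g$ is simple.

Let $N=12d-4$ in the case of Theorem \ref{thm:main}, and $N=3$ in the case of Theorem \ref{thm:linear}. By Propositions \ref{prop:admissible} and \ref{prop:three}, $N$ is admissible for $w_{\mathrm{top}}$. The assertions on dominance follow from Lemma \ref{lem:top}, together with Proposition \ref{prop:dominant} in the first case and \cite{BGKP12} in the second.

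If $\g$ is classical of rank at least $3N$, then Lemma \ref{lem:top} and Theorem \ref{thm:amplify} give $\lct_{X}(\cJ_{w})\geq1/(27N^{2}d)$. Otherwise $\dim\g\leq\max\{18N^{2},248\}\leq28N^{2}$. Since $w_{\g}$ is dominant, $\cJ_{w}$ then contains a non-zero polynomial of degree at most $28N^{2}d$, and (L4) applies. In all cases,
\[
\lct_{X}(\cJ_{w})\geq\frac{1}{28N^{2}d}.
\]
The denominator is at most $4032\,d^{3}$ for $N=12d-4$, and equals $252\,d$ for $N=3$.
\end{proof}

\section{Convolutions of word maps: proof of Corollary \ref{cor:FRS}}

By \cite[Corollary 6.2]{GHS}, a morphism between smooth $K$-varieties is (FRS) if and only if, on complex points, it pushes every smooth compactly supported measure forward to a measure with bounded density. Every such measure on $\prod_{i}\g(\C)^{r_{i}}$ is dominated by a product of smooth compactly supported measures $\mu_{i}$. So we have to show that $\theta_{1}*\dots*\theta_{t}$ has bounded density, where $\theta_{i}=(w_{i})_{*}\mu_{i}$.

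Suppose that each $w_{i}$ is dominant on $\g$, with $\epsilon_{\star}((w_{i})_{\g})\geq1/D$. If $t>D+1$, we can choose $\epsilon<1/D$ with $t\epsilon/(1+\epsilon)\geq1$. Young's inequality then shows that the convolution is bounded. Together with Theorem \ref{thm:linear}, this proves Item (2). Together with Theorem \ref{thm:main}, it proves Item (1) when $\rk\g\geq24d$.

It remains to prove Item (1) when $\rk\g<24d$. In this case $\dim\g\leq1152\,d^{2}$. The values of $w_{i}$ span a non-zero invariant subspace of $\g(\C)$, hence all of it, and $w_{i}(0)=0$. Thus for each real linear functional $\xi$ on $\g(\C)$, the function $\xi\circ w_{i}$ is a real polynomial of degree at most $d$ without constant term, whose coefficients have norm comparable to $\|\xi\|$. The van der Corput estimate for polynomial phases \cite[Proposition 2.1]{SW01} gives $|\widehat{\theta_{i}}(\xi)|=O(\|\xi\|^{-1/d})$. Since $t/d>2\dim\g$, the product $\prod_{i}\widehat{\theta_{i}}$ is integrable, and the convolution has bounded density.\qed

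\end{document}
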